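\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}

\title{Two Soft Limits Make an Exponential One: The Cost of Single-Shot Fidelity under Loss and Finite Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Photon-number-resolving (PNR) detectors err by losing photons and by confusing neighboring response peaks. A recent analysis of single-shot fidelity calls the first limit hard and the second soft, but it considers only what can be done with the reading of one detector. We determine what can be done with arbitrarily many detectors, arbitrary Gaussian optics, feed-forward and rejection. Both errors can then be converted into erasure, and the question becomes one of cost. Suppose that photon numbers up to $K$ must be identified with error $\epsilon$. With either imperfection alone, the number of detections per correct report is polynomial in $1/\epsilon$. With both, we prove that it is exponential in $K/\epsilon$, and we construct a receiver that matches this bound up to logarithmic factors in the exponent. Thus, once the peaks have any nonzero Gaussian width, the error falls only logarithmically with the resources spent. The lower bound follows from an inequality that does not depend on the detector principle and is governed by the curvature of the detector's log-likelihood.
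\end{abstract}

\section*{Introduction}

Gaussian optics supplies most of the operations in a photonic quantum computer, and PNR detectors supply the remaining nonlinearity~\cite{GKP}. Each detection conditions the rest of the computation, so a detector must be judged by how often an individual report is right.

Tsuruta, Yoshizawa and Fukuda quantified this by composing binomial loss with Gaussian response peaks~\cite{Tsuruta}. They found that an efficiency $\eta$ limits the fidelity at $k$ photons to about $\eta^k$, whereas errors from peak overlap can be traded for generation rate by narrowing the accept region. They called these the hard and the soft limit. An experimenter, however, can also act before detection. The light can be amplified, squeezed, divided among many detectors, or mixed with ancillas heralded by those same detectors. Whether a limit is hard should be decided against all of these options.

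This paper settles that question for equally spaced Gaussian peaks of equal width. Neither limit is absolute, and either one alone can be removed at polynomial cost. Together they force an exponential cost, whose exponent we determine up to logarithms. The two origins of error therefore cannot be assessed separately.

Several earlier results bear on this problem. If arbitrary non-Gaussian interactions are available, noisy measurements can be purified efficiently~\cite{DallArno,Linden}. Within Gaussian optics, weak pumping removes the effect of heralding loss~\cite{Christ}, and preamplification can improve the confidence of a lossy detector~\cite{Jeffers}. Coarse photon counting can herald cubic phase states~\cite{GKP} and Wigner negativity~\cite{Davis}. Our two polynomial bounds are elaborations of these ideas, and we include them for comparison. Known no-go theorems concern the efficiency of sources under passive optics~\cite{Berry}, or Gaussian states and channels under Gaussian operations~\cite{Giedke,Niset}. Recent work certifies the resolution of a given detector~\cite{Pauwels} or evaluates particular multiplexed arrays~\cite{Provaznik,Auriemma}. To our knowledge, neither the exponential lower bound nor the construction that matches it has appeared before.

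We first define the task and state the results. We then introduce the sharpness of a detector and show that it limits the fidelity of every receiver. We next show how loss and resolution limit the sharpness. Finally, we construct receivers for three classes of detector and compare their costs.

\section*{Single-Shot Discrimination with an Optical Front End}

Let $0<\eta\le1$ be the efficiency and $s=1-\eta$ the loss. Let $g$ be the centered Gaussian density whose standard deviation $\sigma$ is the peak width in units of the peak spacing. The reading $x$ has POVM density $\sum_nL_x(n)|n\rangle\langle n|$, where
\begin{equation}
L_x(n)=\sum_{m=0}^n\binom nm\eta^ms^{n-m}g(x-m).
\label{eq:L}
\end{equation}
For $\sigma=0$ the detector reports the absorbed number $m$ exactly.

A \emph{receiver} acts on one input mode through finitely many steps. Each step adds a vacuum mode, applies a Gaussian unitary, performs an ideal homodyne measurement, or sends a mode to a detector, which absorbs it. Each step may depend on all earlier outcomes and on random choices. Squeezing and energy are unrestricted. The receiver makes at most $M\ge1$ detections, counting those used to herald ancillas, and then reports a number in $\{0,\dots,K\}$ or rejects.

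Write $P(j|k)$ for the probability of reporting $j$ on input $|k\rangle$. The receiver has yield $Y>0$ and error $\epsilon$ if
\begin{equation}
P(k|k)\ge Y,\qquad \sum_{j\ne k}P(j|k)\le\epsilon Y\qquad(0\le k\le K).
\label{eq:task}
\end{equation}
Every conditional fidelity $C_k=P(k|k)/\sum_jP(j|k)$ is then at least $1/(1+\epsilon)$. The converse holds when the rejection probability is independent of $k$, as it is for an erasure channel or a receiver that never rejects. We define the cost $W(K,\epsilon)$ as the infimum of $M/Y$, the number of detections per correct report.

Our main result holds for all $K\ge3$ and $0<\epsilon<1/48$. \emph{If $\eta<1$ and $\sigma>0$, every receiver satisfies}
\begin{equation}
\epsilon\ \ge\ 10^{-8}\,e^{-6/\sigma^2}\,\frac{(1-\eta)K}{1+\ln(M/Y)},
\label{eq:lower}
\end{equation}
\emph{and there are receivers that give}
\begin{equation}
\ln W(K,\epsilon)\le C\,\frac K\epsilon\,\ln^6\frac K\epsilon .
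\label{eq:upper}
\end{equation}
\emph{If instead $\eta=1$ or $\sigma=0$, then}
\begin{equation}
\ln W(K,\epsilon)\le C\,K\ln\frac K\epsilon .
\label{eq:poly}
\end{equation}
Here and below, $C$ and the constants in $O(\cdot)$ depend only on $\eta$ and $\sigma$, and may change from line to line.

\section*{Constructing the Sharpness Yardstick}

Consider any phase-insensitive detector whose likelihood $L_x(n)$ is positive and bounded in $n$ for each $x$. Define the slope and curvature of its log-likelihood by
\begin{equation}
f_x(n)=\ln\frac{L_x(n+1)}{L_x(n)},\qquad \kappa_x(n)=f_x(n-1)-f_x(n),
\end{equation}
and assume that $|\kappa_x(n)|\le\kappa_0$ for all $x$ and all $n\ge1$. The \emph{sharpness} of a detection with incident number $n$ and reading $x$ is
\begin{equation}
S_x(n)=1+\max_{i\ge1,\ |i-n|\le2}\ i\,|\kappa_x(i)|.
\end{equation}
Since $1/\kappa$ is the local variance of the likelihood, $S$ measures how far below shot noise the detector resolves.

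Because the POVM is diagonal, each detection can be regarded as an ideal count $n_j$, hidden from the receiver, followed by a noisy reading $x_j$. Fix $1\le k\le K-2$ and set
\begin{equation}
\bar S=\E\Big[\max_{j\le M}S_{x_j}(n_j)\ \Big|\ \text{input }k,\ \text{report }k\Big].
\end{equation}
We will show that \emph{every receiver with $\epsilon<1/48$ satisfies}
\begin{equation}
\epsilon\ \ge\ 10^{-6}\,e^{-5\kappa_0}\,k/\bar S .
\label{eq:sharp}
\end{equation}
The essential point is that $\bar S$ contains a maximum over detections rather than a sum. Many blunt detections cannot substitute for one sharp detection.

\section*{How Sharpness Limits Fidelity}

We move a ladder operator of the input through the Gaussian optics to the detectors. A small error forces its image to be far from a normal operator, and the sharpness bounds how far from normal it can be.

\subsection*{Transferring Ladder Operators to the Detectors}

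We may assume that exactly $M$ detections occur, by adding detections of vacuum, and that all other modes are eventually homodyned. (In the general setting, the added detections can be taken to be uninformative, so that they do not change $\bar S$.) Fix the complete record of outcomes and random choices. The optics is then a linear map $V$ from the input mode $a$ to the detected modes $b_1,\dots,b_M$. On input $|n\rangle$, the record has density $\|\prod_jL_{x_j}(\hat n_j)^{1/2}V|n\rangle\|^2$. Every optical step preserves Gaussian Bargmann kernels, so
\begin{equation}
Ve^{\zeta a^\dagger}|0\rangle=\exp\!\big[\tfrac12b^\dagger\!\cdot Ab^\dagger+(\zeta v+d)\cdot b^\dagger+\tfrac12\alpha\zeta^2+\alpha'\zeta+\alpha''\big]|0\rangle ,
\end{equation}
where $A$ is symmetric and the dot product is bilinear. Applying $u\cdot b$, or differentiating in $\zeta$, gives
\begin{equation}
u\cdot(b-Ab^\dagger-d)V=(u\cdot v)Va,\qquad (v\cdot b^\dagger+\alpha')V=V(a^\dagger-\alpha a).
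\label{eq:transfer}
\end{equation}

Suppose that $v\neq0$. The forms $X=u\cdot(b-Ab^\dagger)+t\,v\cdot b^\dagger$, with $u\in\mathbb C^M$ and $t\in\mathbb C$, make up a space $\mathcal U$ of dimension $M+1$. Each satisfies
\begin{equation}
(X+\mathrm{const})V=V\ell_X,\qquad \ell_X=ta^\dagger+(u\cdot v-t\alpha)a .
\label{eq:intertwine}
\end{equation}
Direct calculation gives $[X,X']=[\ell_X,\ell_{X'}]$. The kernel $\mathcal N$ of $X\mapsto\ell_X$ has dimension $M-1$, and $[\mathcal N,\mathcal U]=0$.

Write a general linear form as $X=\sum_jX_j$ with $X_j=p_j^+b_j^\dagger+p_j^-b_j$. For $y\in\mathbb R^M$ define
\begin{equation}
\|X\|_y^2=\sum_j\big(e^{y_j}|p_j^+|^2+e^{-y_j}|p_j^-|^2\big),\qquad
JX=\sum_j\big(e^{y_j}\overline{p_j^+}\,b_j-e^{-y_j}\overline{p_j^-}\,b_j^\dagger\big).
\end{equation}
The map $J$ is antiunitary, $J^2=-1$, and $\langle X',X\rangle_y=[JX',X]$. Hence $\mathcal U$ is orthogonal to $J\mathcal N$, and counting dimensions gives $\mathcal U=(J\mathcal N)^\perp$. The plane
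\begin{equation}
\mathcal H_y=\mathcal U\cap\mathcal N^\perp=(\mathcal N+J\mathcal N)^\perp
\end{equation}
is therefore invariant under $J$. This is the linear case of the hyperk\"ahler quotient~\cite{HKLR}. Define the share of detector $j$ as
\begin{equation}
w_j(y)=\max\{\|X_j\|_y^2:\ X\in\mathcal H_y,\ \|X\|_y=1\}.
\end{equation}
Summing over an orthonormal basis of the plane shows that $\sum_jw_j(y)\le2$.

A unit vector $X\in\mathcal H_y$ has $[\ell_{JX},\ell_X]=1$, so one of these two input forms has a coefficient vector of length at least one. After rescaling, we obtain a form $X$ that obeys Eq.~(\ref{eq:intertwine}) with
\begin{equation}
\ell_X=\beta_+a^\dagger+\beta_-a,\qquad|\beta_+|^2+|\beta_-|^2=1,\qquad\|X_j\|_y^2\le w_j(y).
\label{eq:choice}
\end{equation}
If $v=0$, the second identity in Eq.~(\ref{eq:transfer}) gives the same conclusion with $X=0$, and we set $w_j=0$.

The shares vary slowly. Let $y$ and $y'$ differ only in coordinate $j$, and put $\Lambda=e^{|y_j-y_j'|}$. Then
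\begin{equation}
w_j(y')\le4\Lambda^2w_j(y).
\label{eq:stable}
\end{equation}
To see this, take a unit vector $X'\in\mathcal H_{y'}$ and let $X\in\mathcal H_y$ differ from it by an element of $\mathcal N$. Then $\|X\|_y^2\le\|X'\|_y^2\le\Lambda$. Subtract $\langle X,X'-X\rangle_y=0$ from $\langle X',X'-X\rangle_{y'}=0$. The modes other than $j$ contribute a nonnegative term, so
\[
\|X_j'\|_{y'}^2+\|X_j\|_y^2\le2\sqrt\Lambda\,\|X_j'\|_{y'}\|X_j\|_y .
\]
Thus $\|X_j'\|_{y'}^2\le4\Lambda\|X_j\|_y^2\le4\Lambda^2w_j(y)$, as claimed.

\subsection*{Bounding the Commutator}

The natural choice of $y_j$ is the slope $f_{x_j}(n_j)$, but $n_j$ is not part of the record. We therefore append fictitious readings $y_j=f_{x_j}(n_j)+Z_j$, where the $Z_j$ are independent with density $2e^{-4|z|}$. The receiver never sees them, so it cannot postselect on them. The likelihood of detection $j$ becomes
\begin{equation}
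\tilde L_j(n)=2L_{x_j}(n)\,e^{-4|y_j-f_{x_j}(n)|}.
\end{equation}
Put $\Pi=\prod_j\tilde L_j(\hat n_j)$ and $\phi_\psi=\Pi^{1/2}V\psi$, and abbreviate $\phi_{|n\rangle}$ to $\phi_n$. With $X$ from Eq.~(\ref{eq:choice}), the operator $\tilde X=\Pi^{1/2}(X+\mathrm{const})\Pi^{-1/2}$ satisfies
\begin{equation}
\tilde X\phi_\psi=\phi_{\ell_X\psi}.
\label{eq:action}
\end{equation}
The amplitudes of $V|n\rangle$ decay faster than any power, and $\tilde L_j^{1/2}e^{2|f_{x_j}|}$ is bounded. All sums below therefore converge absolutely.

Consider one detector and drop its index. Let $\tilde f$ and $\tilde\kappa$ be the slope and curvature of $\ln\tilde L$. The triangle inequality gives $|\tilde f(n)-f(n)|\le4|\kappa(n+1)|$. Consequently $\tilde f(n)$ and $\tilde f(n-1)$ lie within $5\kappa_0$ of $f(n)$, and
\[
|\tilde\kappa(i)|\le9\kappa_0,\qquad i|\tilde\kappa(i)|\le9\,[S(n)-1]\qquad(|i-n|\le1).
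\]
For $T_+=\tilde L^{1/2}b^\dagger\tilde L^{-1/2}$ and $T_-=\tilde L^{1/2}b\tilde L^{-1/2}$, the only nonzero matrix elements of the commutators are then bounded as follows:
\begin{align*}
\langle n|[T_+,T_+^\dagger]|n\rangle&=ne^{\tilde f(n-1)}-(n+1)e^{\tilde f(n)}\le9e^{5\kappa_0}e^{f(n)}S(n),\\
\langle n|[T_-,T_-^\dagger]|n\rangle&=(n+1)e^{-\tilde f(n)}-ne^{-\tilde f(n-1)}\le9e^{5\kappa_0}e^{-f(n)}S(n),\\
|\langle n+1|[T_+,T_-^\dagger]|n-1\rangle|&=2\sqrt{n(n+1)}\,\sinh\tfrac{|\tilde\kappa(n)|}2\le13e^{5\kappa_0}S(n\pm1).
\end{align*}
We dominate the off-diagonal part by a diagonal one, using the arithmetic-geometric mean inequality on the two amplitudes and $2|p_j^+p_j^-|\le\|X_j\|_y^2$. Operators on different detectors commute, so
\begin{equation}
\langle\phi_k,[\tilde X,\tilde X^\dagger]\phi_k\rangle\le Q:=22e^{5\kappa_0}\sum_{\mathbf n}|\phi_k(\mathbf n)|^2\sum_jw_j(y)\,e^{|y_j-f_{x_j}(n_j)|}S_{x_j}(n_j).
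\label{eq:Q}
\end{equation}

Now integrate over $y$ with the real record and $\mathbf n$ held fixed. This is an average over the $Z_j$. Let $w_j^0$ be the value of $w_j$ at $Z_j=0$. Since $\E e^{3|Z_j|}=4$ and $\E e^{-2|Z_j|}=2/3$, Eq.~(\ref{eq:stable}) gives
\[
\E[w_je^{|Z_j|}]\le16\,\E w_j^0\le96\,\E w_j .
\]
The sum over $j$ is at most $192$, whatever the value of $M$. Integrating over all extended records that report $k$, we find
\begin{equation}
\int Q\le4224\,e^{5\kappa_0}\,\bar S\,P(k|k).
\label{eq:Qint}
\end{equation}

\subsection*{From the Commutator to the Error}

For one extended record, let $P=\|\phi_k\|^2$ and $B=\sum_{0<|n-k|\le2}\|\phi_n\|^2$. If $\psi$ is supported on these neighboring photon numbers, the Cauchy-Schwarz inequality gives $\|\phi_\psi\|^2\le\|\psi\|^2B$.

Take $\psi=\ell_X^\dagger|k\rangle$. Both $\psi$ and $\ell_X|k\rangle$ have squared norm at most $2k$. Moreover, $\ell_X\psi$ equals $(k+|\beta_-|^2)|k\rangle$ plus a vector on $|k\pm2\rangle$ of squared norm at most $2k^2$. We now adapt a standard argument for hyponormal operators~\cite{Stampfli}. Equations~(\ref{eq:action}) and (\ref{eq:Q}) give $\|\tilde X^\dagger\phi_k\|^2\le\|\tilde X\phi_k\|^2+Q\le2kB+Q$, and hence
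\[
kP-k\sqrt{2PB}\le|\langle\phi_k,\tilde X\phi_\psi\rangle|\le\|\tilde X^\dagger\phi_k\|\,\|\phi_\psi\|\le\sqrt{2kB+Q}\,\sqrt{2kB}.
\]
Since $\sqrt{2PB}\le P/2+B$, this implies $P\le6B+\sqrt{8BQ/k}$.

Integrate over the extended records that report $k$. Equation~(\ref{eq:task}) gives $\int B\le4\epsilon P(k|k)$. The Cauchy-Schwarz inequality and Eq.~(\ref{eq:Qint}) then yield
\begin{equation}
1\le24\epsilon+\big(135168\,e^{5\kappa_0}\,\epsilon\,\bar S/k\big)^{1/2}.
\end{equation}
For $\epsilon<1/48$ the square root exceeds $1/2$, which proves Eq.~(\ref{eq:sharp}).

\section*{How Detection Efficiency and Resolution Limit Sharpness}

We return to Eq.~(\ref{eq:L}) with $s>0$ and $\sigma>0$. Each imperfection bounds the curvature in its own way.

Resolution bounds it uniformly. Let $u_i=\sum_m\binom{n-1}m\eta^ms^{n-1-m}g(x-m-i)$. Then
\[
L_x(n-1)=u_0,\quad L_x(n)=su_0+\eta u_1,\quad L_x(n+1)=s^2u_0+2s\eta u_1+\eta^2u_2,
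\]
so $L_x(n)^2-L_x(n-1)L_x(n+1)=\eta^2(u_1^2-u_0u_2)$. The sequence $u$ is log-concave, being a convolution of log-concave sequences. It is also a mixture of shifted Gaussians, so $u_0u_2\ge e^{-1/\sigma^2}u_1^2$ by the Cauchy-Schwarz inequality. Since $\eta u_1\le L_x(n)$, we obtain
\begin{equation}
0\le\kappa_x(n)\le\kappa_0:=1/\sigma^2 .
\label{eq:res}
\end{equation}

Loss bounds the curvature at high photon number. Let $l=n-m$ be the number of lost photons. Its conditional mean is
\[
\lambda_x(n)=\E[l\,|\,n,x]=ns\,L_x(n-1)/L_x(n),
\]
which increases with $n$ by Eq.~(\ref{eq:res}). The identity $\binom{n+1}m=\binom nm\frac{n+1}{l+1}$ and Jensen's inequality give
\[
L_x(n+1)\ge(n+1)sL_x(n)\,\E\Big[\frac1{l+1}\,\Big|\,n,x\Big]\ge\frac{(n+1)sL_x(n)}{\lambda_x(n)+1}.
\]
Therefore
\begin{equation}
\lambda_x(n+1)\le\lambda_x(n)+1,\qquad
\kappa_x(n)=\ln\frac{n\,\lambda_x(n+1)}{(n+1)\,\lambda_x(n)}\le\frac1{\lambda_x(n)}.
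\label{eq:loss}
\end{equation}

A detection can thus be sharp only if many photons arrive and unusually few are lost. To measure how rare this is, put
\[
U=\max\big\{0,\ \max_j\,[sn_j/2-\lambda_{x_j}(n_j)]\big\}.
\]
Given $n_j$ and the past, $l$ is binomial, so $\E e^{-\lambda}\le\E e^{-l}\le e^{-sn_j/2}$. Hence $\E e^U\le M+1$. Conditioned on an event of probability at least $Y$, Jensen's inequality bounds the mean of $U$ by $\ln[(M+1)/Y]$.

Consider any one detection. If $sn\le4U+8$, Eq.~(\ref{eq:res}) gives $S\le1+\kappa_0(4U+10)/s$. Otherwise $n>8$ and $\lambda_x(n)>sn/4+2$. Then $\lambda_x(i)\ge sn/4$ for $|i-n|\le2$, and Eq.~(\ref{eq:loss}) gives $S\le1+5/s$. In both cases $S\le10(1+\kappa_0)(1+U)/s$, so
\begin{equation}
\bar S\le20\,e^{\kappa_0}\,\frac{1+\ln(M/Y)}{1-\eta}.
\end{equation}
Inserting this into Eq.~(\ref{eq:sharp}) with $k=K-2\ge K/3$ proves Eq.~(\ref{eq:lower}).

\section*{Scope across Detector Principles}

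Equation~(\ref{eq:sharp}) does not use the shape of the peaks. It applies to discrete or continuous outputs and to receivers that mix detector types. The curvature bound is needed only for readings that occur in records reporting $k$. Any detector with bounded sharpness therefore has a strictly hard error floor, which no amount of Gaussian optics or rejection removes.

For a lossless detector with Gaussian peaks, $S_x(n)\le1+(n+2)/\sigma^2$. The error can then be small only if some detection involves at least of order $K/\epsilon$ photons. Without loss such detections are inexpensive. With loss, they are useful only in the exponentially rare event that far fewer photons are lost than expected.

\section*{Interim Summary}

A bare detector has an error of about $(1-\eta)K$ from loss, when this quantity is small. Equation~(\ref{eq:lower}) shows that, up to a constant set by the resolution, every receiver gains at most the factor $1+\ln(M/Y)$. This includes receivers that never reject. It remains to show that a gain of nearly this size is available, and that either imperfection alone is much cheaper to remove.

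\section*{Cross-Detector Evaluation of the Cost}

We first reduce the task to heralding single photons. We then herald them with each class of detector.

\subsection*{From Single Photons to Photon-Number Discrimination}

Suppose that $K$ ancilla photons are available, each with infidelity at most $\delta$, and randomize their phases. Mixing a mode with one ancilla $\hat\rho$ on a balanced beam splitter and homodyning conjugate quadratures realizes the POVM $\hat{\mathcal D}(\alpha)\hat\rho\hat{\mathcal D}(\alpha)^\dagger d^2\alpha/\pi$, where $\hat{\mathcal D}$ is the displacement operator~\cite{Leonhardt}. Accepting $|\alpha|^2\le\delta$ gives the POVM element $\delta\sum_nG_n|n\rangle\langle n|$, with $\sum_nG_n=1$ and $G_1\ge(1-\delta)^3e^{-\delta}\ge1-4\delta$.

To test for $k\ge1$ photons, divide the input equally among $k$ arms and require every arm to accept. The input $|k\rangle$ passes with probability at least $p_k=(\delta G_1)^kk!/k^k$.

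For any input $|n\rangle$, a given division in which $d$ arms hold a number other than one has probability at most $(k-d)!/(k-d)^{k-d}\le e^dk!/k^k$. The first bound follows by conditioning on the total in the other arms. Hence $|n\rangle$ passes with probability at most $p_k$ times the coefficient of $z^{n-k}$ in $\Gamma(z)^k$, where
\[
\Gamma(z)=1+e\sum_{i\ne1}\frac{G_i}{G_1}z^{i-1}.
\]
Replacing the power $k$ by $K$ can only increase this coefficient. To test for $k=0$, heterodyne the input and accept $|\alpha|^2\le\delta$. The vacuum passes with probability $p_0=1-e^{-\delta}$, and any other number state with probability at most $\delta p_0$.

The receiver runs test $k$ with probability $p_K/[(K+1)p_k]$ and reports $k$ if the test passes. Otherwise it rejects. For a fixed input, different wrong tests involve different nonzero powers of $z$. So, for small $K\delta$,
\begin{equation}
Y=\frac{p_K}{K+1},\qquad\epsilon\le\delta+\Gamma(1)^K-1=O(K\delta).
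\label{eq:reduction}
\end{equation}
It suffices to take $\delta=\epsilon/(CK)$, and then $\ln(1/Y)=O(K\ln(K/\epsilon))$. We prepare the ancillas by repeating each heralding stage a fixed number of times and keeping the first success. We use enough repetitions that all ancillas are ready with probability at least $1/2$, which at most halves $Y$.

\subsection*{Detectors with Loss Only}

Let $\sigma=0$. Take a two-mode squeezed vacuum with pair distribution $(1-\tau)\tau^n$ and herald on the reading $1$. This succeeds with probability at least $\eta\tau(1-\tau)$ and gives a photon of fidelity $(1-s\tau)^2$. With $\tau=\delta/2$, Eq.~(\ref{eq:reduction}) yields Eq.~(\ref{eq:poly}).

\subsection*{Detectors with Finite Resolution Only}

Let $\eta=1$ and $\sigma>0$. We first herald a cubic phase state, following the idea of Ref.~\cite{GKP}. Let $N$ be a large integer and $\vartheta=N^{-1/3}$. Couple a vacuum signal, with quadrature $q$, to a probe so that the probe is in the coherent state $|\sqrt N(1+\ii\vartheta q)\rangle$. Detect the probe and accept $|x-N|\le1$. After a displacement, the signal amplitude for $N+j$ photons is the square root of a Poisson weight times
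\[
(1+\ii\vartheta q)^je^{\Theta(q)-q^2/2},\qquad\Theta=N\big[\ln(1+\ii\vartheta q)-\ii\vartheta q-\vartheta^2q^2/2\big].
\]
Here $\mathrm{Re}\,\Theta\le0$, $|\Theta+\ii q^3/3|\le\vartheta q^4/4$, and $|(1+\ii\vartheta q)^j-1|\le|j\vartheta q|e^{|j\vartheta q|}$. Relative to $j=0$, the accepted weights are at most $Ce^{-j^2/4\sigma^2}$. We therefore obtain $e^{-q^2/2-\ii q^3/3}$ with root-mean-square error $O(\vartheta)$, and with probability of order $N^{-1/2}$.

The Bargmann function of this state is a zero-free factor times $\mathrm{Ai}(1+\ii\sqrt2\zeta)$, which has simple zeros. A fixed displacement thus removes the vacuum amplitude and leaves a nonzero one-photon amplitude $c_1$. Next apply a beam splitter of amplitude transmission $\sqrt\vartheta$, heterodyne the reflected mode, and accept $|\alpha|\le\vartheta$. This applies $\vartheta^{\hat n/2}+O(\vartheta)$ and leaves $\sqrt\vartheta\,c_1|1\rangle+O(\vartheta)$. The infidelity is $O(\vartheta)$ and the success probability is at least a fixed power of $\vartheta$. Equation~(\ref{eq:reduction}) again yields Eq.~(\ref{eq:poly}).

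\subsection*{Detectors with Both Imperfections}

To match Eq.~(\ref{eq:lower}), detections of $N$ photons must give an infidelity close to $1/N$, far below the $N^{-1/3}$ just obtained. Near the origin, a large Fock state is a sum of two plane waves, a fact used to make cat states by homodyning~\cite{Ourjoumtsev}. An uncertain photon number barely changes the two wavelengths, and mainly randomizes the relative sign. We let many such states each modulate a signal weakly, so that the random signs average out.

\paragraph{The target.}
Let $D$ be large and let $N$ be the least odd integer above $D\ln^4D$. Take the frequencies $\nu_j=e^{j/D}$, for the integers $j$ with $1/D\le\nu_j\le\ln D$. There are at most $2D\ln D$ of them. Put $\mu_j=e^{-\nu_j}/D$ and $\Phi_j(q)=\exp[\mu_j(1-e^{\ii\nu_jq})]$. Then $\sum_j\ln\Phi_j$ is a Riemann sum, in the variable $\ln\nu$, for Frullani's integral
\[
\int_0^\infty(1-e^{\ii\nu q})e^{-\nu}\,\frac{d\nu}\nu=\ln(1-\ii q).
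\]
The function $(1-e^{\ii\nu q})e^{-\nu}$ has total variation at most $2+|q|$, and the omitted ranges contribute $O((1+|q|)/D)$. Hence
\begin{equation}
\prod_j\Phi_j(q)=(1-\ii q)\,e^{O((1+|q|)/D)}.
\label{eq:frullani}
\end{equation}
We will prepare $\Psi_0(q)=(1-\ii q)e^{-q^2/2}$ and then convert it into a photon.

\paragraph{Hermite functions.}
Let $h_n$ be the wavefunction of $|n\rangle$ and $\omega_n=\sqrt{2n+1}$. For all $n$ and $0\le\mathrm{Im}\,z\le1$,
\begin{equation}
h_n(z)=\gamma_ne^{-\ii\omega_nz}\big[1+(-1)^ne^{2\ii\omega_nz}+r_n(z)\big],\qquad|r_n(z)|\le C|z|^3e^{|z|}.
\label{eq:hermite}
\end{equation}
Here $\gamma_n\neq0$ is fixed by $r_n(0)=r_n'(0)=0$, and Stirling's formula gives $\omega_n|\gamma_n|^2\to1/2\pi$.

To prove the bound, apply variation of constants to $h_n''+\omega_n^2h_n=z^2h_n$ along the segment from $0$ to $z$. Gronwall's inequality gives $|r_n|\le2(e^{|z|^3/3\omega_n}-1)$, which suffices when $|z|^3\le\omega_n$. Otherwise, start on the real axis, where $|h_n|\le1$~\cite{Indritz} and hence $|h_n'|\le\omega_n$ by the ladder relations. Integrating the equation vertically gives $|h_n(z)|\le e^{(\omega_n+|z|)\mathrm{Im}\,z}$. Then $|r_n|\le2+C\omega_n^{1/2}e^{|z|}\le C|z|^3e^{|z|}$.

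For $c\ge0$, normal ordering of the imaginary translation also gives
\begin{equation}
1\le\|h_n(\cdot+\ii c)\|^2=e^{c^2}\sum_l\binom nl\frac{(2c^2)^l}{l!}\le e^{c^2+2c\omega_n}.
\label{eq:norm}
\end{equation}

\paragraph{Heralding the ancillas.}
For $0\le c\le(\ln N)/\omega_N$, prepare the two-mode state with amplitudes proportional to $N^{-n/2}h_n(u+\ii c)$. Here $u$ is the ancilla quadrature and $n$ is the photon number of the second mode. The Hermite generating function shows that this state is Gaussian, and its normalization is bounded by Eq.~(\ref{eq:norm}). Detect the second mode and accept if
\[
t:=x-N-\sigma^2\ln(N/\eta)\in[0,1/N].
\]
The ancilla is left in a mixture of the functions $h_n(u+\ii c)$, with weights $\rho(n)=N^{-n}\int L_x(n)\,dx$ integrated over this window. The term with $m$ absorbed and $l$ lost photons has integrand
\begin{equation}
\Big(\frac\eta N\Big)^Ng(x-N)\;e^{-[(m-N)^2-2(m-N)t]/2\sigma^2}\binom{m+l}l\Big(\frac sN\Big)^l .
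\end{equation}
The term $m=N$, $l=0$ shows that the success probability is at least $e^{-O(N\ln N)}$.

Since $\sum_l\binom{m+l}lz^l=(1-z)^{-m-1}$, each exponential moment of $|n-N|$ under the normalized weights stays bounded as $N\to\infty$. In the limit, $n-N$ is a discrete Gaussian variable plus an independent Poisson variable of mean $s$. Its mean parity is
\begin{equation}
\chi=e^{-2s}\,\frac{\sum_{i\in\mathbb Z}(-1)^ie^{-i^2/2\sigma^2}}{\sum_{i\in\mathbb Z}e^{-i^2/2\sigma^2}},
\end{equation}
which is positive for every $\sigma$ by Poisson summation.

From now on, $\E$ averages over $n$ with weights proportional to $\rho(n)|\gamma_n|^2e^{2c\omega_n}$. Because $|\omega_n-\omega_N|\le2|n-N|/\omega_N$, the extra factor, divided by its value at $N$, is at most $Ce^{|n-N|}$ and tends to one for fixed $n-N$. The moment bounds and the limit are therefore unchanged. As $N$ is odd, we have, uniformly in $c$,
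\[
\E\big[(-1)^ne^{-2c\omega_n}\big]=-[\chi+o(1)]\,e^{-2c\omega_N}.
\]
Since $D^{-2}\le\mu_j\le D^{-1}$, continuity provides a value $c_j$ at which this mean equals $-\mu_j$ exactly. We herald one ancilla with each $c_j$.

\paragraph{Averaging the noise.}
Start with a vacuum signal. Shift the quadrature of ancilla $j$ by $-\theta_jq$, where $\theta_j=\nu_j/2\omega_N$. Homodyne the ancilla and accept outcomes $|t_j|\le N^{-2}$. This multiplies the signal wavefunction by $h_n(z_j)$, with $z_j=\theta_jq+t_j+\ii c_j$. After a displacement, the signal state is proportional to $\E|\Psi\rangle\langle\Psi|$, where $\Psi=e^{-q^2/2}\prod_jF_j$ and the factors
\begin{equation}
F_j=e^{\mu_j}\,e^{-\ii(\omega_n-\E\omega_n)\theta_jq}\,\big[1+(-1)^ne^{2\ii\omega_nz_j}+r_n(z_j)\big]
\end{equation}
are independent.

Put $\xi=(1+|q|)(\ln N)/\sqrt N$, so that $|z_j|\le C\xi$. The phase $(\omega_n-\E\omega_n)\theta_jq$ has mean zero and root mean square $O(\xi/\sqrt N)$. The term $(-1)^ne^{2\ii\omega_nz_j}$ has root mean square $O(1/D)$ and mean $-\mu_je^{\ii\nu_jq}+O(\xi/(D\sqrt N))$. The remainder is at most $C\xi^3e^{C\xi}$. For all real $q$ and all accepted $t_j$, it follows that
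\begin{align}
|\E F_j-\Phi_j|&\le C(D^{-2}+\xi^3e^{C\xi}),\qquad\mathrm{Var}\,F_j\le CD^{-2}e^{4|q|},\\
(\E|F_j|^2)^{1/2}&\le R_j:=\exp\!\big(\mu_j\nu_j|q|+CD^{-2}+C\xi^2\big).
\end{align}
The last bound uses $1-\cos\nu q\le\nu|q|$ and $\ln(1+C\xi^3e^{C\xi})=O(\xi^2)$. Each $R_j$ is at least $\max(1,|\Phi_j|)$. Since $\sum_j\mu_j\nu_j=O(1)$ and $\sum_j\xi^2=O((1+|q|)^2/\ln D)$, we have $\prod_jR_j\le Ce^{q^2/4}$. Also $\sum_j|\E F_j-\Phi_j|\le CD^{-1/2}e^{2|q|}$. Independence and telescoping now give
\[
\E\Big|\prod_jF_j-\prod_j\Phi_j\Big|^2\le\prod_jR_j^2\,\Big[\sum_j\mathrm{Var}\,F_j+\Big(\sum_j|\E F_j-\Phi_j|\Big)^2\Big]\le C\,\frac{\ln D}D\,e^{q^2/2+4|q|}.
\]
Integrating against $e^{-q^2}$ and using Eq.~(\ref{eq:frullani}), we conclude that
\begin{equation}
\E\|\Psi-\Psi_0\|^2=O(D^{-1}\ln D).
\end{equation}

\paragraph{Extracting the photon.}
The state $\Psi_0$ is proportional to $(1-\ii a^\dagger/\sqrt2)|0\rangle$, and such superpositions can be converted into single photons~\cite{BLS}. Split it on a balanced beam splitter and heterodyne one output. The outcome $\alpha$ leaves a state proportional to $[1-\ii(a^\dagger+\bar\alpha)/2]|0\rangle$, which is $|1\rangle$ at $\alpha=2\ii$. We accept $|\alpha-2\ii|\le1/D$. The Kraus operators are contractions, and on $\Psi_0$ their output norm is bounded below. The photon therefore has infidelity $O(D^{-1}\ln D)$, and this step succeeds with probability of order $D^{-2}$.

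\paragraph{The cost.}
By Eq.~(\ref{eq:norm}) and the moment bounds, each ancilla contributes the factor
\[
\frac{\sum_n\rho(n)|\gamma_n|^2e^{2c_j\omega_n}}{\sum_n\rho(n)\|h_n(\cdot+\ii c_j)\|^2}\ge\frac1{C\sqrt N}
\]
to the joint density of the $t_j$. The signal contributes $\pi^{-1/2}e^{-2\sum_j\mu_j}\E\|\Psi\|^2\ge D^{-4}/C$. All homodyne outcomes are thus accepted with probability at least $e^{-O(D\ln^2D)}$.

The ancillas are heralded separately, so their costs add. Altogether, $K$ photons require at most $K^{O(1)}e^{O(N\ln N)}$ detections. Infidelity $\delta$ is reached with $D=C\delta^{-1}\ln(1/\delta)$, for which $N\ln N=O(\delta^{-1}\ln^6(1/\delta))$. Taking $\delta=\epsilon/(CK)$ in Eq.~(\ref{eq:reduction}) proves Eq.~(\ref{eq:upper}).

\section*{Conclusion}

With Gaussian optics in front of the detectors, both loss and finite resolution can be converted into erasure. Either one alone costs a polynomial in $1/\epsilon$ at fixed $K$. When both are present, $\ln W$ is of order $K/\epsilon$ up to logarithmic factors. Finite resolution forces the receiver to rely on detections of many photons, and loss makes the useful detections of this kind exponentially rare.

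The result is a scaling law, and its constants are too loose to benchmark present devices. The dependence on $\eta$ and $\sigma$ is not matched between the two bounds. The constructions assume lossless Gaussian optics and storage, and they have low yield. The matching bounds also assume equally spaced peaks of equal width. For a calibrated response with growing widths, Eq.~(\ref{eq:sharp}) applies once the curvature has been bounded on the accepted readings. It remains open whether the logarithmic gap can be closed, and whether a receiver that never rejects can attain the same exponent.

\begin{thebibliography}{99}
\bibitem{GKP} D. Gottesman, A. Kitaev and J. Preskill, Encoding a qubit in an oscillator, Phys. Rev. A \textbf{64}, 012310 (2001).
\bibitem{Tsuruta} T. Tsuruta, A. Yoshizawa and D. Fukuda, Single-shot fidelity reveals hard and soft limits: a universal yardstick for photon-number-resolving detectors, arXiv:2609.02503.
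\bibitem{DallArno} M. Dall'Arno, G. M. D'Ariano and M. F. Sacchi, Purification of noisy quantum measurements, arXiv:1009.3127.
\bibitem{Linden} N. Linden and P. Skrzypczyk, How to use arbitrary measuring devices to perform almost perfect measurements, arXiv:2203.02593.
\bibitem{Christ} A. Christ and C. Silberhorn, Limits on the deterministic creation of pure single-photon states using parametric down-conversion, arXiv:1111.4095.
\bibitem{Jeffers} J. Jeffers, Preamplified photodetectors for high-fidelity postselecting optical devices, arXiv:quant-ph/0612100.
\bibitem{Davis} A. O. C. Davis, M. Walschaers, V. Parigi and N. Treps, Conditional preparation of non-Gaussian quantum optical states by mesoscopic measurement, arXiv:2103.15766.
\bibitem{Berry} D. W. Berry and A. I. Lvovsky, Linear-optical processing cannot increase photon efficiency, arXiv:1004.2245.
\bibitem{Giedke} G. Giedke and J. I. Cirac, Characterization of Gaussian operations and distillation of Gaussian states, Phys. Rev. A \textbf{66}, 032316 (2002).
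\bibitem{Niset} J. Niset, J. Fiur\'a\v{s}ek and N. J. Cerf, No-go theorem for Gaussian quantum error correction, Phys. Rev. Lett. \textbf{102}, 120501 (2009).
\bibitem{Pauwels} J. Pauwels, T. Taher, R. Uola, B. Korzh, N. Brunner and P. Sekatski, Certification of the genuine resolution of photon number resolving detectors, arXiv:2606.14365.
\bibitem{Provaznik} J. Provazn\'{\i}k, L. Lachman, R. Filip and P. Marek, Benchmarking photon number resolving detectors, Opt. Express \textbf{28}, 14839 (2020).
\bibitem{Auriemma} F. Auriemma and M. Ejrnaes, Value of spatially multiplexed SNSPDs with photon-number-resolving capabilities, arXiv:2610.06388.
\bibitem{HKLR} N. J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v{c}ek, Hyperk\"ahler metrics and supersymmetry, Commun. Math. Phys. \textbf{108}, 535 (1987).
\bibitem{Stampfli} J. G. Stampfli, Hyponormal operators, Pacific J. Math. \textbf{12}, 1453 (1962).
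\bibitem{Leonhardt} U. Leonhardt, \emph{Measuring the Quantum State of Light} (Cambridge University Press, 1997).
\bibitem{Ourjoumtsev} A. Ourjoumtsev, H. Jeong, R. Tualle-Brouri and P. Grangier, Generation of optical `Schr\"odinger cats' from photon number states, Nature \textbf{448}, 784 (2007).
\bibitem{Indritz} J. Indritz, An inequality for Hermite polynomials, Proc. Amer. Math. Soc. \textbf{12}, 981 (1961).
\bibitem{BLS} D. W. Berry, A. I. Lvovsky and B. C. Sanders, Interconvertibility of single-rail optical qubits, Opt. Lett. \textbf{31}, 107 (2006).
\end{thebibliography}

\end{document}
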